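# Photon mass in a moving DCC

Claude

*Autonomous unpublished manuscript*

**Abstract.** With physical pion masses a disoriented chiral condensate (DCC) cannot stay at rest. Using the leading-order chiral Lagrangian, we show that the photon remains massive in the moving condensate. For any shape, orientation and history of the domain, its mean squared mass is sharply bounded by the mean energy density, $\bar m^2\le e^2\bar\varepsilon/m_{\pi^\pm}^2$. For all homogeneous neutral DCCs we find the mass in closed form at lowest order in $e$. Its maximum is $0.849\,ef_\pi\simeq24$ MeV.

---

The strong-interaction vacuum may be altered over a finite region [1], and the DCC is the most concrete proposal for how a high-energy collision could do so [2]. Three kinds of electromagnetic effect have been discussed. (1) The misalignment changes the decays of resonances, and the isospin current of the DCC radiates soft photons and dileptons [3]. (2) An oscillating $\pi^0$ field amplifies photons through the axial anomaly [4]. (3) Hošek [5] observed that a DCC with a charged component makes the photon massive. He treated a constant condensate of massless quarks, and left open whether the result applies to any experiment.

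The same mass has since been derived, with massive quarks, for the stationary pion condensate held in place by an isospin chemical potential [6]. Mass-like terms also arise from winding pion fields in a cavity [7]. Closest to the time-dependent problem is the numerical Floquet analysis of W and Z in a homogeneous Higgs field that oscillates without passing through zero [8]. The period average of the squared mass serves there as a normalization parameter.

In this paper we let the condensate obey its equations of motion. We bound the photon mass for every smooth solution, with no symmetry assumed and with the electromagnetic back-reaction included. We then compute it for all homogeneous neutral solutions, and show that in the periodic case it is a true gap in the photon spectrum. We know of no earlier derivation of these results. They are statements about the classical field equations of the leading-order two-flavor chiral Lagrangian.

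We first recall the static case, which is not new. Write the orientation of the condensate as

$$U=n_0+i\vec n\cdot\vec\tau,\qquad n_0^2+\vec n^2=1,\qquad \phi=n_1+in_2,\qquad h=|\phi| ,$$

and put $f=f_\pi=92.4$ MeV, $v=246$ GeV and $V^2=v^2+f^2$. In the basis $(A_1,A_2,A_3,B)$ the mass matrix of [5] is

$$\frac14\begin{pmatrix}g^2V^2\,\mathbb 1&-gg'\,\vec b\\ -gg'\,\vec b^{\,T}&g'^2V^2\end{pmatrix},\qquad \vec b=v^2\vec e_3+f^2\vec r,\qquad \vec r\cdot\vec\tau=U\tau_3U^\dagger .$$

The two directions orthogonal to $\vec b$ have the ordinary W mass. Since $r_3=1-2h^2$, we have $\vec b^{\,2}=V^4-4v^2f^2h^2$. The other two eigenvalues $\mu^2$ therefore solve

$$\mu^2\left(1-\frac{\mu^2}{m_Z^2}\right)=e^2f^2h^2\,\frac{v^2}{V^2},\qquad m_Z^2=\tfrac14(g^2+g'^2)V^2. \tag{1}$$

Up to relative corrections of order $10^{-7}$, the light eigenvalue is

$$M^2=e^2f^2h^2,\qquad M\le ef=28.0\ \text{MeV}, \tag{2}$$

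in agreement with [6]. The value 38 MeV in [5] comes from omitting a factor $g^2+g'^2$ in the identity $e^2=\frac14(g^2+g'^2)\sin^22\theta_W$.

The motion of the condensate is governed by [9]

$$\mathcal L=-\tfrac14F_{\mu\nu}F^{\mu\nu}+f^2\left[\tfrac12D_\mu n\cdot D^\mu n-m^2(1-n_0)-\tfrac12\delta^2h^2\right].$$

Here $D_\mu\phi=(\partial_\mu-ieA_\mu)\phi$, and $D_\mu=\partial_\mu$ on $n_0$ and $n_3$. The neutral and charged pion masses are $m=135.0$ MeV and $m_+=\sqrt{m^2+\delta^2}=139.6$ MeV. The splitting $\delta^2=0.069\,m^2$ is of order $e^2$. The field equations are

$$\partial_\mu F^{\mu\nu}=ef^2\,\mathrm{Im}(\phi^*D^\nu\phi),$$

$$D^2\phi+(\lambda+\delta^2)\phi=0,\qquad \Box n_3+\lambda n_3=0,\qquad \Box n_0+\lambda n_0=m^2. \tag{3}$$

The constraint $n\cdot n=1$ fixes $\lambda=D_\mu n\cdot D^\mu n+m^2n_0-\delta^2h^2$, so that

$$\Box n_0=-n_0\,D_\mu n\cdot D^\mu n+m^2(1-n_0^2)+\delta^2n_0h^2. \tag{4}$$

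The last two terms add up to at least $(m^2-\delta^2)(1-n_0^2)$. Hence no constant misaligned condensate solves (3) in the absence of a gauge field. The condensate moves on the time scale $1/m$, about five times shorter than $1/ef$, and (2) cannot be applied adiabatically to a slow photon.

The gauge-invariant function $M^2(x)=e^2f^2h^2(x)$ nevertheless has a meaning in any background. Let $A\to A+a$ and $\phi\to\phi+\eta$. The first-order change of $\mathrm{Im}(\phi^*D^\nu\phi)$ is

$$2\,\mathrm{Im}(\eta^*D^\nu\phi)+\partial^\nu\,\mathrm{Im}(\phi^*\eta)-eh^2a^\nu .$$

In the gauge $\partial\cdot a+ef^2\,\mathrm{Im}(\phi^*\eta)=0$ the linearized Maxwell equation is thus

$$(\Box+M^2)\,a^\nu=2ef^2\,\mathrm{Im}(\eta^*D^\nu\phi). \tag{5}$$

In the same gauge $a$ enters the linearized pion equations only through $a^\mu D_\mu\phi$, without derivatives.

Now send in a transverse plane wave of high frequency $\omega$. Expand all fluctuations as $e^{-i\omega(t-z)}$ times a series in $1/\omega$ [10]. The leading pion amplitudes obey homogeneous transport equations with zero data, so they vanish. The leading photon amplitude $a_{(0)}$ is constant, and the next order of (5) gives $2i(\partial_t+\partial_z)a_{(1)}=M^2a_{(0)}$. Both polarizations therefore acquire the phase lag

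$$\frac1{2\omega}\int_{\rm ray}M^2\,dt+O(\omega^{-2}). \tag{6}$$

A fast photon behaves as a particle whose squared mass is the average of $M^2$ along its path. Integrated over all parallel rays, the lag is $(2\omega)^{-1}\int M^2d^4x$. We write $\bar m^2$ for the space-time average of $M^2$.

To find how large $\bar m$ can be, we use (4) as a virial identity. The energy density is

$$\varepsilon=\tfrac12(\vec E^2+\vec B^2)+f^2\left[\tfrac12Q+m^2(1-n_0)+\tfrac12\delta^2h^2\right],\qquad Q=\sum_{\mu=0}^3|D_\mu n|^2 .$$

Adding $\frac12f^2$ times (4) gives

$$\varepsilon+\tfrac12f^2\Box n_0=\tfrac12(\vec E^2+\vec B^2)+\tfrac12f^2\left(Q-n_0D_\mu n\cdot D^\mu n\right)+f^2P,$$

$$P=m^2(1-n_0)+\tfrac12m^2(1-n_0^2)+\tfrac12\delta^2h^2(1+n_0).$$

The derivative term is nonnegative, because $|n_0|\le1$ and $|D_\mu n\cdot D^\mu n|\le Q$. Using $2(1-n_0)=(1-n_0^2)+(1-n_0)^2$ and $1-n_0^2=h^2+n_3^2$, we rewrite $P$ as

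$$P=m_+^2h^2+m^2n_3^2+\tfrac12(1-n_0)\left[m^2(1-n_0)-\delta^2h^2\right].$$

Finally, $h^2\le1-n_0^2\le2(1-n_0)$. Every smooth solution of (3) therefore satisfies, at every point,

$$\frac{m_+^2}{e^2}M^2+\tfrac12f^2(m^2-2\delta^2)(1-n_0)^2\ \le\ \varepsilon+\tfrac12f^2\Box n_0 . \tag{7}$$

For the physical masses $m^2>2\delta^2$, so the second term on the left may be dropped.

Multiply (7) by a smooth weight $w\ge0$, compactly supported in the region where (3) holds. Integration by parts gives $\int w\,\Box n_0=-\int(1-n_0)\Box w$. Since $f^2(1-n_0)\le\varepsilon/m^2$, we obtain

$$\int wM^2\,d^4x\le\frac{e^2}{m_+^2}\int\left(w+\frac{|\Box w|}{2m^2}\right)\varepsilon\,d^4x . \tag{8}$$

Nothing is assumed about the exterior, so (8) also holds inside the hot shell of a "baked Alaska" [2]. For a weight $w(x/L)$ and bounded $\varepsilon$, the $\Box w$ term is suppressed by $(mL)^{-2}$. The averages over a large region thus obey

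$$\bar m^2\le\frac{e^2\,\bar\varepsilon}{m_+^2}. \tag{9}$$

For an isolated domain of finite total energy $\mathcal E$, we integrate (7) over all space and over $0\le t\le\tau$. Each $D_\mu n$ is tangent to the sphere, so

$$|\partial_\mu n_0|\le\sqrt{1-n_0^2}\;|D_\mu n|\le\frac1m\left[\tfrac12|D_\mu n|^2+m^2(1-n_0)\right]\le\frac{\varepsilon}{mf^2}.$$

Hence $\nabla n_0$ is integrable, and the spatial part of $\Box n_0$ drops out. Each of the two time boundaries contributes at most $\mathcal E/2m$. Energy conservation then gives

$$\int_0^\tau dt\int d^3x\;M^2\ \le\ \frac{e^2\mathcal E}{m_+^2}\left(\tau+\frac1m\right). \tag{10}$$

Inequalities (8)–(10) are our general result. They have three immediate consequences.

(i) The constant $e^2/m_+^2$ is optimal. Take $A=0$, $n_2=n_3=0$ and $n_1$ small, so that $n_1$ obeys the Klein–Gordon equation with mass $m_+$. For a wide packet at rest, $n_1$ tends to a fixed profile times $\cos m_+(t-\tau/2)$. The left side of (10) then approaches

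$$\frac{e^2\mathcal E}{m_+^2}\left(\tau+\frac{\sin m_+\tau}{m_+}\right).$$

Even the boundary term $1/m$ is thus optimal up to the factor $m_+/m=1.034$.

(ii) The right side of (9) is the squared plasma frequency of a gas of charged pions at rest with the same energy density. No coherent arrangement of the field, whatever its currents or magnetic flux, gives the photon a larger mass than this gas does. The bound improves on (2) when $\bar\varepsilon<f^2m_+^2\simeq22$ MeV/fm$^3$, about the energy density of a misalignment by $90^\circ$.

(iii) The heavy bosons do follow the condensate adiabatically, and the two roots of (1) add up to $m_Z^2$. The same inequalities therefore bound the mean downward shift of the squared Z mass.

As an illustration we treat all homogeneous DCCs without an electromagnetic field. Gauss's law requires neutrality, $\mathrm{Im}(\phi^*\dot\phi)=0$, so a constant gauge rotation sets $n_2=0$ for all time. The charged field $n_1(t)$ typically oscillates with zero mean. We first show that this does not remove the mass of a slow photon.

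For a spatial vector $\vec a=\vec\epsilon\,u(t)e^{i\vec k\cdot\vec x}$ with $\vec k\cdot\vec\epsilon=0$, both $\partial\cdot a$ and $a^\mu D_\mu\phi$ vanish. The pion fluctuations decouple exactly, and (5) becomes

$$\ddot u+\left[k^2+M^2(t)\right]u=0 . \tag{11}$$

At $k=0$ the direction of $\vec\epsilon$ is arbitrary, so there are three degenerate polarizations.

Let $M^2$ have period $T$ and time average $\langle M^2\rangle=\bar m^2>0$. We use estimates of the Lyapunov type, familiar for Hill's equation [11]. Let $\Lambda(\omega)$ be the lowest eigenvalue of $-d^2/dt^2-M^2$ on functions with $u(t+T)=e^{-i\omega T}u(t)$. It is continuous in $\omega$, and the lowest photon branch is given by $\Lambda(\omega)=k^2$. The trial function $e^{-i\omega t}$ shows that

$$\Lambda(\omega)\le\omega^2-\bar m^2. \tag{12}$$

For the opposite estimate take $0\le k<\omega\le\pi/T$, and expand $u$ in the frequencies $\omega_j=\omega+2\pi j/T$. The Cauchy–Schwarz inequality gives

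$$|u(t)|^2\le S\,\langle|\dot u|^2-k^2|u|^2\rangle,\qquad S=\sum_j\frac1{\omega_j^2-k^2}=\frac{T\sin kT}{2k(\cos kT-\cos\omega T)} .$$

Multiplying by $M^2\ge0$ and averaging, we find $\Lambda(\omega)\ge k^2$ at the frequency where $\bar m^2S=1$. This frequency exists if $kT<\pi$ and $(kT/2)\cot(kT/2)\ge(\bar mT/2)^2$. Since $\Lambda(0)<0$, continuity gives a real photon frequency for every such $k$, with

$$\sqrt{k^2+\bar m^2}\ \le\ \omega(k)\ \le\ \frac1T\arccos\left(\cos kT-\frac{\bar m^2T}{2k}\sin kT\right). \tag{13}$$

In particular, for $\bar mT\le2$ the rest mass $m_\gamma=\omega(0)$ satisfies

$$\bar m\ \le\ m_\gamma\ \le\ \frac2T\arcsin\frac{\bar mT}2 . \tag{14}$$

There is also a Meissner effect. By (12), $\Lambda(0)=-\kappa^2$ with $\kappa\ge\bar m$, and its eigenfunction $u(t)$ is positive and periodic. The solution $u(t)e^{-\kappa z}$ describes a magnetic field of fixed sign that is screened within a distance $1/\bar m$.

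At larger $k$, equation (11) has bands of parametric resonance, but they are weak. Put $\Omega^2=k^2+\bar m^2$ and $N=|\dot u|^2+\Omega^2|u|^2$. Then $\dot N\le|M^2-\bar m^2|\,N/\Omega$. Because $0\le M^2\le e^2f^2$, we have $\langle|M^2-\bar m^2|\rangle\le e^2f^2/2$. The amplitude therefore grows at a rate of at most $e^2f^2/4\Omega$.

It remains to compute $\bar m$. At lowest order in $e$ we set $\delta=0$ in the background and write

$$n_0=\cos\theta,\qquad n_1=\sin\theta\cos\chi,\qquad n_3=\sin\theta\sin\chi .$$

Equations (3) are then those of a spherical pendulum. Define $\xi$ by $\varepsilon=f^2m^2(1+\xi)$. Then $|\dot n|^2=2m^2(\xi+n_0)$, and (4) reads $\ddot n_0=m^2(1-2\xi n_0-3n_0^2)$. Its time average gives

$$\langle\sin^2\theta\rangle=\tfrac23(1+\xi c),\qquad c=\langle\cos\theta\rangle .$$

Suppose first that the motion is not planar. By the theorems of Puiseux and Halphen [12], the azimuth advances by an angle strictly between $\pi/2$ and $\pi$ from one extremum of $\theta$ to the next. In one period of $\theta$, the function $\sin^2\theta\,e^{2i\chi}$ is thus multiplied by a phase different from 1, and its long-time average vanishes. The average also vanishes for conical motion. Hence

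$$\bar m^2=\tfrac12e^2f^2\langle\sin^2\theta\rangle=\tfrac13e^2f^2(1+\xi c)\le\tfrac12e^2f^2 . \tag{15}$$

Here $c$ is elementary in the complete elliptic integrals $\mathbf K$ and $\mathbf E$. The squared velocity $\dot n_0^2$ is a cubic in $n_0$ with roots $z_1\ge z_2>z_3$. The solution is $n_0=z_3+(z_1-z_3)\,\mathrm{dn}^2$, with squared modulus $(z_1-z_2)/(z_1-z_3)$, so $c=z_3+(z_1-z_3)\mathbf E/\mathbf K$.

If the motion is planar, $\chi$ is constant and

$$\bar m^2=\tfrac23e^2f^2(1+\xi c)\cos^2\chi . \tag{16}$$

An oscillation of amplitude $\theta_0$ has $\sin\frac\theta2=\sin\frac{\theta_0}2\,\mathrm{sn}(mt)$, with modulus $\sin\frac{\theta_0}2$. For it,

$$\xi=-\cos\theta_0,\qquad c=\frac{2\mathbf E}{\mathbf K}-1,\qquad T=\frac{2\mathbf K}m . \tag{17}$$

The largest mass corresponds to the maximum of $\xi c$ in (16). For $\xi\ge1$ the pendulum spends more time in the upper half of its circle than in the lower, so $\xi c<0$. For $|\xi|<1$ the standard derivatives of $\mathbf K$ and $\mathbf E$ give

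$$\frac{dc}{d\xi}=-\frac{(c+\xi)^2+1-\xi^2}{2(1-\xi^2)}<0 .$$

Since $c(0)>0$ and $c(1)=-1$, the product $\xi c$ is positive on a single interval $0<\xi<\xi_1$ and vanishes at its ends. Its derivative has the sign of $G=2c-4\xi^2c-\xi-\xi c^2$. At a zero of $G$ in this interval, $dc/d\xi=-c/\xi$, and so

$$\frac{dG}{d\xi}=-\frac{2c}\xi-4\xi c-(1-c^2)<0 .$$

There is therefore exactly one such zero, and it is the global maximum. Tables [13] place it at $\theta_0\simeq110^\circ$, where $\mathbf K=2.0347$, $\mathbf E=1.2587$ and $\xi c=0.0811$. Together with (15), this gives the maximum over all homogeneous neutral DCCs of any energy:

$$\bar m_{\max}=0.849\,ef\simeq23.8\ \text{MeV}. \tag{18}$$

For this DCC, (13) shows that the photon frequency is real up to $k=98$ MeV. Above that momentum the growth rate is below 2 MeV.

The pion mass splitting changes little. For oscillations with $\chi=0$ it multiplies $\dot\theta^2$ by $1+(\delta^2/2m^2)(\cos\theta+\cos\theta_0)$. The ratio $\langle\sin^2\theta\rangle/\langle\cos^2\theta\rangle$ thus changes by a factor of at most $\sqrt{(m^2+\delta^2)/(m^2-\delta^2)}=1.072$, and $\bar m\le24.0$ MeV at every amplitude. For the other motions we have established (15)–(18) only at $\delta=0$.

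These solutions can be compared with arbitrary inhomogeneous ones by keeping the second term of (7). Put $\delta=0$, $p=\bar m^2/e^2f^2$ and $\hat\varepsilon=\bar\varepsilon/f^2m^2$. We have $1-n_0\ge1-\sqrt{1-h^2}$, and the square of the right side is convex in $h^2$. Jensen's inequality then gives $\hat\varepsilon\ge p+\frac12(1-\sqrt{1-p})^2$. Equivalently,

$$\bar m^2\le e^2f^2\left[1-\left(\sqrt{4-2\hat\varepsilon}-1\right)^2\right],\qquad\hat\varepsilon\le\tfrac32 . \tag{19}$$

Evaluating (14), (16), (17) and (19) at $\chi=0$, with the masses rounded outward, gives:

| $\theta_0$ | $\varepsilon$ (MeV/fm$^3$) | rest mass $m_\gamma$ (MeV) | bound (19) on $\bar m$ for any solution (MeV) |
|---|---|---|---|
| $30^\circ$ | 2.7 | 10.0–10.1 | 10.2 |
| $60^\circ$ | 10.1 | 18.1–18.3 | 19.1 |
| $90^\circ$ | 20.2 | 22.8–23.3 | 25.5 |
| $110^\circ$ | 27.2 | 23.7–24.3 | 27.7 |

At the first three energy densities the planar oscillation comes within 2, 5 and 11 per cent of the largest $\bar m$ that any solution can reach.

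The minimal size estimated in [5] can now be supplemented by a minimal energy. Suppose that $M^2$ averages to $\bar m^2$ over a ball of radius $R$ during a time $\tau$. With $\alpha=e^2/4\pi$, inequality (10) gives $\bar m^2R^3\le3\alpha\,\mathcal E\,(1+1/m\tau)/m_+^2$. Multiplying by $\bar m\le ef$, we find

$$(\bar mR)^3\le\frac{\mathcal E}{\mathcal E_0}\left(1+\frac1{m\tau}\right),\qquad \mathcal E_0=\frac{m_+^2}{3\alpha\,ef}=31.8\ \text{GeV}. \tag{20}$$

A domain whose radius and lifetime both reach $1/\bar m$ must have $R>7$ fm and more than 26 GeV in the classical field. If only its diameter is required to reach $1/\bar m$, the energy threshold is eight times smaller.

This answers the dynamical part of the question raised in [5]. The photon mass survives the quark masses and the resulting motion of the condensate, but resolving it takes a domain that satisfies (20) with $\bar mR$ of order one. Domains of radius 1–2 fm, like those considered in [3], have $\bar mR<0.3$ and fall short. We have not shown that collisions produce larger ones, and we have omitted loops, higher chiral orders and any thermal medium. A homogeneous oscillation also breaks up in time by amplifying pion modes [14], and (13)–(18) apply only until then. The bounds (8)–(10) and (20) remain valid through the breakup, for as long as the field is a smooth solution of (3).

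---

[1] T. D. Lee and G. C. Wick, Phys. Rev. D 9, 2291 (1974).

[2] A. A. Anselm and M. G. Ryskin, Phys. Lett. B 266, 482 (1991); J.-P. Blaizot and A. Krzywicki, Phys. Rev. D 46, 246 (1992); J. D. Bjorken, K. L. Kowalski and C. C. Taylor, SLAC-PUB-6109 (1993); K. Rajagopal and F. Wilczek, Nucl. Phys. B 404, 577 (1993).

[3] Z. Huang, M. Suzuki and X.-N. Wang, hep-ph/9403300; Z. Huang and X.-N. Wang, hep-ph/9604300.

[4] D. Boyanovsky, H. J. de Vega, R. Holman and S. Prem Kumar, Phys. Rev. D 56, 3929 (1997); D.-S. Lee and K.-W. Ng, hep-ph/0006293.

[5] J. Hošek, *Vacuum engineering with DCC*, hep-ph/9802413.

[6] A. Mammarella and M. Mannarelli, arXiv:1507.02934; J. O. Andersen et al., arXiv:2312.13092.

[7] F. Canfora, M. Ipinza and S. Riquelme, arXiv:2603.06547.

[8] Y. Kitadono and T. Inagaki, arXiv:2608.19855.

[9] G. Ecker, J. Gasser, A. Pich and E. de Rafael, Nucl. Phys. B 321, 311 (1989); R. Urech, Nucl. Phys. B 433, 234 (1995).

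[10] P. D. Lax, Duke Math. J. 24, 627 (1957).

[11] W. Magnus and S. Winkler, *Hill's Equation* (Interscience, New York, 1966).

[12] V. Puiseux, J. Math. Pures Appl. 7, 517 (1842). For both theorems see L. Gérard, Nouv. Ann. Math. (6) 2, 147 (1927).

[13] M. Abramowitz and I. A. Stegun, *Handbook of Mathematical Functions*, Ch. 17.

[14] H. Hiro-Oka and H. Minakata, hep-ph/9906301.
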